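\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Square function estimates in arbitrary domains]{Square function and non-tangential maximal function estimates for elliptic operators in arbitrary domains}
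\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31B05, 35J08, 35J25, 42B25, 42B37}
\keywords{Elliptic measure, Green function, square function, non-tangential maximal function, capacity density condition, uniform domains}

\begin{abstract}
Let $\Omega\subset\ree$, $n\ge2$, be a domain and let $Lu=-\dv(A\nabla u)$ be a real, not necessarily symmetric, uniformly elliptic operator with elliptic measure $\omega$. Akman, Hofmann, Martell and Toro bounded the conical square function of a solution by its non-tangential maximal function in $L^q(\omega)$, $0<q<\infty$, under the Corkscrew, Harnack chain and capacity density conditions. We prove a version of their estimate in every domain. The square function is weighted by the Green function and the maximal function uses cones defined by capacity; under their hypotheses both reduce to the usual objects. We then keep the usual objects and show that, for solutions of the Dirichlet problem in a bounded 1-sided NTA domain, the capacity density condition can be dropped exactly when $q\ge1$. Examples show that, in general, neither of the two modifications can be avoided.
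\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

This article studies how much geometry is needed to control the square function of a solution by its non-tangential maximal function. Let $\Omega\subsetneq\ree$, $n\ge2$, be a domain, and let $Lu=-\dv(A\nabla u)$, where $A$ is a real measurable matrix such that, for some $\Lambda\ge1$,
\begin{equation}\label{ell}
\Lambda^{-1}|\xi|^2\le A(Y)\xi\cdot\xi,\qquad |A(Y)\xi\cdot\zeta|\le\Lambda|\xi||\zeta|,\qquad \xi,\zeta\in\ree .
\end{equation}
Write $\{\omega^Y\}_{Y\in\Omega}$ for the elliptic measure, $G$ for the Green function, and $u_f(Y)=\int f\,d\omega^Y$ for the solution of the Dirichlet problem with data $f$. We fix a pole $X\in\Omega$ and set $\omega=\omega^X$. With $\delta=\dist(\cdot,\pom)$ and $\alpha>1$, the cone at $x\in\pom$ is $\Gamma_\alpha(x)=\{Y\in\Omega:|Y-x|<\alpha\delta(Y)\}$, and
\[
\cS_\alpha u(x)=\Big(\iint_{\Gamma_\alpha(x)}|\nabla u(Y)|^2\delta(Y)^{1-n}\,dY\Big)^{\frac12},\qquad
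\cN_\alpha u(x)=\sup_{\Gamma_\alpha(x)}|u| .
\]

For harmonic functions in a half-space, the $L^q$ bound of $\cS$ by $\cN$ for all $0<q<\infty$ goes back to Burkholder and Gundy \cite{BG} and to Fefferman and Stein \cite{FS}. Dahlberg, Jerison and Kenig \cite{DJK} treated operators with measurable coefficients, with elliptic measure in place of surface measure. Akman, Hofmann, Martell and Toro \cite[Theorem 1.5]{AHMT} reached 1-sided NTA domains satisfying the capacity density condition (CDC); see Section \ref{s:defs} for the definitions. In the same domains, \cite{CDMT} shows that the estimate with respect to a second elliptic measure characterizes the $A_\infty$ condition. Degenerate operators are considered in \cite{MZ,FP}. All these works rely on Harnack chains and on the doubling property of $\omega$. Without connectivity, Carleson measure estimates with respect to an Ahlfors regular surface measure are studied in \cite{CHM}.

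Our first goal is an estimate with no geometric hypothesis. Theorem \ref{t:ex} below shows that both sides of the inequality must then be adapted to the domain. On the left we put $k(Y,x)=\frac{d\omega^Y}{d\omega}(x)$ and
\begin{equation}\label{defG}
\cG_\alpha u(x)=\Big(\iint_{\Gamma_\alpha(x)}|\nabla u(Y)|^2\,G(X,Y)\,k(Y,x)\,dY\Big)^{\frac12}.
\end{equation}
On the right we fix $\kappa>0$ and replace $\delta$ by the first scale at which the complement has substantial Newtonian capacity:
\begin{equation}\label{defrho}
\begin{gathered}
\rho(Y)=\inf\big\{r>0:\ \capa\big(\overline{B(Y,r)}\setminus\Omega\big)\ge\kappa r^{n-1}\big\},\\
\cN^\kappa_\beta u(x)=\sup\big\{|u(Y)|:\ Y\in\Omega,\ |Y-x|<\beta\rho(Y)\big\}.
\end{gathered}
\end{equation}
Under the CDC and for small $\kappa$ one has $\delta\le\rho\le2\delta$ at scales below $\diam(\pom)$. In the setting of \cite{AHMT} one also has $G(X,Y)k(Y,x)\approx\delta(Y)^{1-n}$ in cones, at scales below that of the pole. We write $\cG_\alpha(u;B)$, $\cN_\beta^\kappa(u;B)$, and so on, when $Y$ is restricted to a ball $B$.

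\begin{theorem}\label{t:all}
Let $\Omega\subsetneq\ree$, $n\ge2$, be any domain, and let $L$ satisfy \eqref{ell}. Let $X\in\Omega$, $\kappa>0$, $\alpha>1$ and $0<q<\infty$. If $B$ is a ball or $B=\ree$, then every weak solution of $Lu=0$ in $\Omega\cap2B$ satisfies
\begin{equation}\label{e:all}
\|\cG_\alpha(u;B)\|_{L^q(\omega)}\le C_q\,\|\cN^\kappa_{3\alpha+2}(u;2B)\|_{L^q(\omega)} .
\end{equation}
The constant $C_q$ depends only on $n$, $\Lambda$, $\kappa$ and $q$, and $C_q\le C(n,\Lambda,\kappa)\sqrt q$ for $q\ge2$.
\end{theorem}

Both main theorems of \cite{AHMT} are recovered in Remarks \ref{r:CME} and \ref{r:AHMT}. In a bounded domain with the CDC, and with no Corkscrew or Harnack chain condition, the right side of \eqref{e:all} is bounded by the norm of the usual maximal function $\cN_{6\alpha+4}u$. In that case the weight in \eqref{defG} loses nothing: for $\alpha>4$, Fubini's theorem and \eqref{bourgain} give $\|\cG_\alpha u\|_{L^2(\omega)}^2\approx\iint_\Omega|\nabla u|^2G(X,\cdot)$.

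Our second goal is to decide when the usual cones can be kept on the right without the CDC.

\begin{theorem}\label{t:dir}
Let $\Omega\subsetneq\ree$, $n\ge2$, be any domain, and let $L$ satisfy \eqref{ell}. Let $X\in\Omega$, $\alpha>1$, $\beta=2000\alpha^2$ and $1\le q<\infty$. For every $f\in L^q(\omega)$,
\[
\|\cG_\alpha u_f\|_{L^q(\omega)}\le C\big(\|\cN_\beta u_f\|_{L^q(\omega)}+\|f\|_{L^q(\omega)}\big),
\]
where $C$ depends only on $n$, $\Lambda$, $\alpha$ and $q$.
\end{theorem}

In a 1-sided NTA domain this gives the classical inequality, with no capacity assumption.

\begin{corollary}\label{c:unif}
Let $\Omega$ be a bounded 1-sided NTA domain \textup{(}cf. Definition \ref{d:nta}\textup{)}, let $L$ satisfy \eqref{ell}, and let $\delta(X)\ge c_0\diam(\Omega)$. Given $\alpha>1$, let $\beta=\max\{2000\alpha^2,2/c_0\}$. Then
\begin{equation}\label{e:unif}
\|\cS_\alpha u_f\|_{L^q(\omega)}\le C\,\|\cN_\beta u_f\|_{L^q(\omega)},\qquad f\in L^1(\omega),\quad 1\le q<\infty .
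\end{equation}
Moreover, $\|\cS_\alpha u\|_{L^q(\omega)}\le C\|\cN^\kappa_{3\alpha+2}u\|_{L^q(\omega)}$ for every solution $u$ and every $0<q<\infty$. The constants depend only on $n$, $\Lambda$, $\alpha$, $q$, the 1-sided NTA constants and, in the last estimate, $\kappa$.
\end{corollary}

The restrictions in these statements are needed.

\begin{theorem}\label{t:ex}
Let $L=-\Delta$. There is $\alpha_0=\alpha_0(n)$ such that the following hold for all $\alpha\ge\alpha_0$ and $\beta>1$.
\begin{enumerate}
\item[$(a)$] There are a bounded, Wiener regular, 1-sided NTA domain and $f_m\in C(\pom)$ such that, for every $0<q<1$, the functions $f_m$ and $\cN_\beta u_{f_m}$ are bounded in $L^q(\omega)$, while $\|\cS_\alpha u_{f_m}\|_{L^q(\omega)}\to\infty$.
\item[$(b)$] There are a bounded 1-sided NTA domain and a harmonic function $u$ such that $\cN_\beta u\in L^\infty(\omega)$ and $\cS_\alpha u=\infty$ on a set of positive harmonic measure.
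\item[$(c)$] There are a bounded domain satisfying the Corkscrew condition and the CDC, and a bounded harmonic function $u$, such that $\cS_\alpha u=\infty$ on a set of positive harmonic measure.
\end{enumerate}
Parts $(a)$ and $(b)$ also hold with $\cG_\alpha$ in place of $\cS_\alpha$.
\end{theorem}

By $(a)$, the range $q\ge1$ in Theorem \ref{t:dir} and in \eqref{e:unif} is sharp. By $(b)$, those results do not extend to all solutions, and $\cN^\kappa$ cannot be replaced by $\cN$ in Theorem \ref{t:all}. By $(c)$, $\cG$ cannot be replaced by $\cS$ there. The order $\sqrt q$ is also optimal. Indeed, in the upper half-space the bounded harmonic function $\arctan(y_1/t)$ has a truncated square function comparable to $(\log(1/|x_1|))^{1/2}$ near the origin. We do not claim a localized form of \eqref{e:unif}, and we have not tried to optimize the apertures.

The proofs use neither sawtooth domains nor good-$\lambda$ inequalities. Theorem \ref{t:all} rests on a pointwise bound for a Green potential, Lemma \ref{l:bounded}. The most delicate case is $q=1$ in Theorem \ref{t:dir}. There we show that the oscillations of $u$ near parts of the boundary with small capacity are summable in $\ell^1$, and we treat the other oscillations by convexity.

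The paper is organized as follows. Section \ref{s:prelim} collects definitions and standard facts. Section \ref{s:pot} contains the estimates for potentials. The main results are proved in Section \ref{s:proofs}.

Several ideas come from earlier work, although our arguments are not probabilistic. The weight in \eqref{defG} is the Green function of the diffusion conditioned to exit at $x$. Its use in Littlewood--Paley theory is due to Meyer \cite{Me}; see also Brossard \cite{Br}. Estimate \eqref{shadow} is modeled on Burkholder, Gundy and Silverstein \cite{BGS}, Lemma \ref{l:garsia} is an analytic form of a martingale inequality of Garsia \cite{Ga}, and the layers in Section \ref{s:all} follow the atomic decomposition of tent spaces \cite{CMS}. For $q>1$, Theorem \ref{t:dir} is a short adaptation of classical arguments \cite[Chapter IV]{St}. The splitting at $q=1$ is inspired by Davis \cite{Da}, and Lemma \ref{l:var} is a linear estimate in the spirit of \cite{KM}. That boundary estimates in uniform domains do not require the CDC was shown by Aikawa \cite{Ai}, and in Lemma \ref{l:lower} we use Domar's method as in \cite{AHL}.

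\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}

\begin{list}{$\bullet$}{\leftmargin=0.5cm \itemsep=0.1cm}
\item We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the parameters in the statement being proved, and $a\approx b$ if $a\lesssim b\lesssim a$. Suprema over the empty set are $0$.
\item We extend $A$ by the identity outside $\Omega$. The operator $L^\top$ has matrix $A^\top$.
\item If $\Omega$ is unbounded, we add the point $\infty$ to $\pom$, so that each $\omega^Y$ is a probability measure. The cone $\Gamma_\alpha(\infty)$ is empty. A point with $\rho(Y)=\infty$ enters the supremum in \eqref{defrho} for every $x$, including $x=\infty$.
\item $\W$ is a family of closed dyadic Whitney cubes of $\Omega$. A cube $I\in\W$ has center $X_I$ and diameter $d_I$, and $4d_I\le\dist(4I,\pom)\le\dist(I,\pom)\le40d_I$. The cubes $3I$ have bounded overlap.
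\item $\W_\alpha(x)$ is the family of $I\in\W$ that meet $\Gamma_\alpha(x)$. It contains boundedly many cubes of each size, and
\begin{equation}\label{whit}
4d_I\le\delta(Y)\le|Y-x|<44\alpha d_I,\qquad Y\in3I,\quad I\in\W_\alpha(x).
\end{equation}
\end{list}

\subsection{Some definitions}\label{s:defs}

\begin{definition}[\textbf{1-sided NTA}]\label{d:nta}
A domain satisfies the \emph{Corkscrew condition} if, for some $c_0\in(0,1)$, each set $B(x,r)\cap\Omega$ with $x\in\pom$ and $0<r<\diam(\pom)$ contains a ball of radius $c_0r$. It satisfies the \emph{Harnack chain condition} if any $Y,Y'\in\Omega$ are joined by a chain of at most $C\log\big(2+|Y-Y'|/\min\{\delta(Y),\delta(Y')\}\big)$ overlapping balls in $\Omega$, each with radius comparable to its distance to $\pom$. It is a \emph{1-sided NTA domain} if it satisfies both conditions.
\end{definition}

These domains are the uniform domains \cite{AHMNT}. In particular, the chains can be taken within distance $C(|Y-Y'|+\delta(Y))$ of $Y$.

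\begin{definition}[\textbf{Capacity density condition}]
For a compact set $K$, let $\capa(K)$ be the infimum of $\iint|\nabla\varphi|^2$ over all $\varphi\in C_c^\infty(\ree)$ with $\varphi\ge1$ on $K$. A domain satisfies the \emph{CDC} if $\capa(\overline{B(x,r)}\setminus\Omega)\ge c_1r^{n-1}$ for all $x\in\pom$ and $0<r<\diam(\pom)$.
\end{definition}

Since $n\ge2$, this is equivalent to the definition in \cite{AHMT}. In any domain $\rho\ge\delta$. A finite infimum in \eqref{defrho} is attained, because capacity is continuous along decreasing sequences of compact sets. Under the CDC, if $\kappa\le2^{1-n}c_1$, then $\rho(Y)\le2\delta(Y)$ whenever $\delta(Y)<\diam(\pom)$.

\subsection{Elliptic operators, elliptic measure and the Green function}

We use freely the maximum principle, the inequalities of Caccioppoli and Harnack, the weak Harnack inequality, interior H\"older continuity, and the local boundedness of subsolutions in terms of any $L^\varepsilon$ average. Supersolutions are lower semicontinuous and may have poles. The following facts hold with no regularity of $\pom$; see \cite{Sta,GW,HK} and \cite[Chapters 6--11]{HKM}.

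\smallskip
\noindent\emph{Elliptic measure.} For continuous $f$, $u_f$ is the Perron solution. If $\Omega$ is bounded, then $u_f(Y)\to f(x)$ as $Y\to x$ for $\omega$-a.e.\ $x$, and $u_f-f\in W^{1,2}_0(\Omega)$ when $f$ is Lipschitz. The measures $\omega^Y$ are mutually absolutely continuous. Differentiating along dyadic cubes, we fix a jointly measurable version of $k(Y,x)$ that satisfies Harnack's inequality in $Y$.

\smallskip
\noindent\emph{The Green function.} The Green function $G_D$ of an open set $D$ increases with $D$, and $G$ is the limit of $G_D$ as smooth domains $D\Subset\Omega$ exhaust $\Omega$. For a non-negative function or measure $m$ we write $Gm(Y)=\int G(Y,Z)\,dm(Z)$. If $Gm\not\equiv\infty$, then $L(Gm)=m$. The function $G(X,\cdot)$ is a supersolution for $L^\top$. The fundamental solution $\cE=G_{\ree}$ satisfies $\cE(Y,Z)\approx|Y-Z|^{1-n}$. For a ball $B$ and $\tau<1$, the same two-sided bound holds for $G_B$ on $\overline{\tau B}\times\overline{\tau B}$. A non-negative supersolution in $B$ is the sum of a non-negative solution and a potential $G_B\mu$.

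\smallskip
\noindent\emph{Equilibrium potentials.} Let $K\subset\overline{\tau B}$ be compact. Its equilibrium potential is $e_{K,B}=G_B\mu$, where $\mu\ge0$ is supported in $K$ and $\mu(K)\approx\capa(K)$. It takes values in $[0,1]$, and it lies below every non-negative supersolution in $B$ that is at least $1$ on $K$. If $K$ is a finite union of cubes, then $e_{K,B}$ is continuous and equals $1$ on $K$. If $K_j\downarrow K$, then $e_{K_j,B}\to e_{K,B}$ locally uniformly in $B\setminus K$. If $K\cap\Omega=\emptyset$, then $e_{K,B}$, extended by zero outside $B$, is a continuous subsolution in $\Omega$, and
\begin{equation}\label{eomega}
e_{K,B}(Y)\le\omega^Y(\pom\cap\overline B),\qquad Y\in\Omega .
\end{equation}
The bounds for $G_B$ give $\eta=\eta(n,\Lambda,\kappa)\in(0,1)$ with the following property. If $B$ has radius $r$, $K\subset\overline B$ and $\capa(K)\ge\kappa r^{n-1}$, then
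\begin{equation}\label{bourgain}
e_{K,2B}\ge\eta\ \text{ on }B,\qquad e_{K,3B}\ge\eta\ \text{ on }2B .
\end{equation}

\section{Estimates for potentials}\label{s:pot}

In this section $\Omega$ is an arbitrary domain. We begin with two standard consequences of the maximum principle.

\begin{lemma}\label{l:dom}
Let $h$ be a non-negative supersolution in $\Omega$.
\begin{enumerate}
\item[$(a)$] If $m\ge0$ is measurable and $Gm\le h$ on $\{m>0\}$, then $Gm\le h$ in $\Omega$.
\item[$(b)$] If $w\in W^{1,2}_{\rm loc}(\Omega)$ is a continuous subsolution and $0\le w\le h$, then $G(-Lw)\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\Subset\Omega$ be smooth. For $(a)$, let $0\le m'\le m$ be bounded and vanish off a compact set $T\subset D\cap\{m>0\}$. The function $G_Dm'$ is continuous, vanishes on $\partial D$, is a solution in $D\setminus T$, and is at most $h$ on $T$. Hence $G_Dm'\le h$ in $D$, and monotone convergence gives $(a)$. For $(b)$, $w+G_D(-Lw)$ is the solution in $D$ with boundary values $w$, so it is at most $h$.
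\end{proof}

\begin{lemma}\label{l:garsia}
Let $1\le p<\infty$, $0\le F\in L^p(\omega)$, and let $m\ge0$ be measurable with $Gm\le u_F$ in $\Omega$. Then
\[
\Big\|\iint_\Omega G(X,Y)k(Y,\cdot)m(Y)\,dY\Big\|_{L^p(\omega)}\le2p\,\|F\|_{L^p(\omega)}.
\]
\end{lemma}

\begin{proof}
For $p=1$, evaluate the hypothesis at $X$. Let $p>1$, assume that $\|F\|_{L^p(\omega)}=1$, and take $\phi\ge0$ with $\|\phi\|_{L^{p'}(\omega)}=1$. The integral of our function against $\phi\,d\omega$ equals
\[
G(mu_\phi)(X)=\int_0^\infty G(m\one_{\{u_\phi>s\}})(X)\,ds .
\]
Put $t=(s/2)^{p'-1}$. On $\{u_\phi>s\}$ we have $u_{(\phi-s/2)_+}\ge s/2$, and therefore
\[
G(m\one_{\{u_\phi>s\}})\le u_F\le t+u_{(F-t)_+}\le\frac{2t}{s}\,u_{(\phi-s/2)_+}+u_{(F-t)_+}.
\]
By Lemma \ref{l:dom}$(a)$, the inequality between the two extreme terms holds at $X$. Finally,
\[
\int_0^\infty\frac{2t}{s}(\phi-s/2)_+\,ds\le2(p-1)\phi^{p'},\qquad\int_0^\infty(F-t)_+\,ds\le2F^p ,
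\]
and we integrate these bounds with respect to $\omega$.
\end{proof}

The next lemma is the main step towards Theorem \ref{t:all}. Given $B$ and $u$ as in that theorem, set
\[
u^\sharp(Y)=\sup\big\{|u(Z)|:\ Z\in\Omega\cap2B,\ |Y-Z|<2\rho(Z)\big\},\qquad Y\in\Omega\cap B .
\]
This function is lower semicontinuous, and $u^\sharp\ge|u|$.

\begin{lemma}\label{l:bounded}
For $\lambda>0$ let $W_\lambda=\{Y\in\Omega\cap B:u^\sharp(Y)\le\lambda\}$. Then $G(\one_{W_\lambda}|\nabla u|^2)\le C\lambda^2$ in $\Omega$, where $C=C(n,\Lambda,\kappa)$.
\end{lemma}

\begin{proof}
Let $T\subset W_\lambda$ be compact, let $D$ be a smooth domain with $T\subset D\Subset\Omega$, and let $m$ be a bounded function with $0\le m\le\one_TA\nabla u\cdot\nabla u$. Extend $p=G_Dm$ by zero to $\ree$. Then $p$ is continuous and is a subsolution in $\ree\setminus T$, so it attains its maximum $P$ on $T$. By monotone convergence it suffices to prove that $P\lesssim\lambda^2$. We may assume that $P>0$.

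The open set $V=\{Z\in D\cap\frac32B:|u(Z)|<2\lambda\}$ contains $T$. We claim that, after decreasing $\eta$ if necessary,
\begin{equation}\label{escape}
p(Z)\le(1-\eta)P,\qquad Z\in\partial V .
\end{equation}

\noindent\textbf{Case 1:} $Z\in\partial D$. Then $p(Z)=0$.

\smallskip
\noindent\textbf{Case 2:} $Z\in\partial(\frac32B)$. Let $e$ be the equilibrium potential of $\overline B$ in $\ree$, so that $p\le Pe$. By the bounds for $\cE$, we have $e\le1/2$ outside a fixed dilate of $B$. Harnack's inequality for $1-e$ gives $e(Z)\le1-\eta$.

\smallskip
\noindent\textbf{Case 3:} $Z\in D\cap\frac32B$ and $|u(Z)|=2\lambda$. By the definition of $u^\sharp$, the ball $B(Z,2\rho(Z))$ does not meet $T$. In particular $\rho(Z)<\infty$. In this ball $1-p/P$ is a non-negative supersolution, and it equals $1$ on $\overline{B(Z,\rho(Z))}\setminus\Omega$. By \eqref{bourgain}, it is at least $\eta$ at $Z$.

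\smallskip
This proves \eqref{escape}. In $V$ we have $L(p+u^2/2)=m-A\nabla u\cdot\nabla u\le0$. The maximum principle yields $P\le(1-\eta)P+2\lambda^2$, that is, $P\le2\lambda^2/\eta$.
\end{proof}

The remaining lemmas prepare the case $q=1$ of Theorem \ref{t:dir}. For $I\in\W$ define
\[
g_I=G(d_I^{-2}\one_I)(X),\qquad\pi_I(x)=g_I\,k(X_I,x).
\]
Then $\int\pi_I\,d\omega=g_I$. The bounds for the Green function and the weak Harnack inequality give
\begin{equation}\label{gI}
G(d_I^{-2}\one_I)\approx1\ \text{ on }I,\qquad d_I^{1-n}g_I\lesssim G(X,\cdot)\ \text{ on }3I .
\end{equation}

\begin{lemma}\label{l:hit}
Let $\mathcal I\subset\W$, let $\phi\ge0$ be a Borel function on $\pom$, and let $h$ be a non-negative supersolution in $\Omega$ such that $u_\phi\le h$ on every $I\in\mathcal I$. Then
\[
\int\phi\,\sup_{I\in\mathcal I}\pi_I\,d\omega\le C(n,\Lambda)\,h(X).
\]
In particular, $\pi_I\lesssim1$ $\omega$-a.e., for every $I\in\W$.
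\end{lemma}

\begin{proof}
We may assume that $\mathcal I$ is finite and $\phi$ is bounded. Split $\pom$ into disjoint Borel sets $E_I$ on which the supremum equals $\pi_I$. Let $v_I=u_{\phi\one_{E_I}}$ and $m_I=v_I(X_I)d_I^{-2}\one_I$. By \eqref{gI} and Harnack's inequality, $Gm_I\lesssim v_I$ on $I$. By Lemma \ref{l:dom}$(a)$ this holds in all of $\Omega$. Thus $m=\sum m_I$ satisfies $Gm\lesssim u_\phi\le h$ on $\{m>0\}$, and the same lemma gives $Gm(X)\lesssim h(X)$. Now
\[
Gm(X)=\sum_Ig_Iv_I(X_I)=\sum_I\int_{E_I}\phi\,\pi_I\,d\omega .
\]
For the last assertion take $\mathcal I=\{I\}$, $\phi=\one_E$ with $E$ arbitrary, and $h=u_\phi$.
\end{proof}

\begin{lemma}\label{l:var}
Let $p$ be a non-negative supersolution in $B=B(x,2r)$, and let $0<\sigma<r$. Then
\[
\iint_{\sigma\le|Y-x|<r}|\nabla p(Y)|\,|Y-x|^{-n}\,dY\le C(n,\Lambda)\,\sigma^{-n-1}\iint_{B(x,\sigma)}p .
\]
\end{lemma}

\begin{proof}
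Let $V_t(p)=t^{-n}\iint_{B(x,t)}|\nabla p|$. The left side is at most a multiple of $\sum V_t(p)$, where $t=2^{-j}r$, $j\ge0$ and $t>\sigma$. By the decomposition of supersolutions, it suffices to consider a positive solution and the functions $G_B(\cdot,Z)$.

Let $H$ be a positive solution in $B(x,R)$. The inequalities of Caccioppoli and Harnack, together with H\"older continuity, give $\gamma>0$ such that $V_t(H)\lesssim(t/R)^\gamma H(x)$ for $t\le2R/3$. With Harnack's inequality this settles the case of a solution, and also that of $G_B(\cdot,Z)$ when $s=|Z-x|\ge3r/2$.

Let $s<3r/2$. The same estimate gives $V_t(G_B(\cdot,Z))\lesssim(t/s)^\gamma s^{1-n}$ for $t\le s/2$. For $t>s/2$, Caccioppoli's inequality on dyadic annuli about $Z$ gives $V_t(G_B(\cdot,Z))\lesssim t^{1-n}$. The sum is thus at most $C(\sigma+s)^{1-n}$, which is comparable to the mean of $G_B(\cdot,Z)$ on $B(x,\sigma)$.
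\end{proof}

\begin{lemma}\label{l:thin}
There are $\theta\in(0,1)$ and $C_0$, depending only on $n$ and $\Lambda$, with the following property. Let $B$ be a ball, let $K$ be a finite union of closed cubes with $\overline{2B}\setminus\Omega\subset K\subset3B$, and let $e=e_{K,4B}$. If $Y,Z\in B$ and $e(Y),e(Z)\le\theta$, then $\cE(Y,Z)\le C_0G(Y,Z)$.
\end{lemma}

\begin{proof}
Write $e=G_{4B}\mu$, so that $e\approx\int|\cdot-y|^{1-n}d\mu(y)$ on $3B$. Consider the supersolution
\[
w=\int G_{4B}(\cdot,y)\,|y-Z|^{1-n}\,d\mu(y).
\]
Let $Y'\in K$ and $t=|Y'-Z|$. If $|y-Z|>2t$, then $|Y'-y|\ge|y-Z|/2$. Hence these points $y$ contribute at most $Ce(Z)\le1/2$ to $e(Y')=1$, provided $\theta$ is small. It follows that $w(Y')\ge\frac12(2t)^{1-n}\gtrsim G_{2B}(Y',Z)$. By the maximum principle,
\[
G_{2B}(\cdot,Z)-G_{2B\setminus K}(\cdot,Z)\lesssim w\qquad\text{in }2B\setminus K .
\]
On the other hand, $\max\{|Y-y|,|y-Z|\}\ge|Y-Z|/2$ for every $y$. This gives $w(Y)\lesssim|Y-Z|^{1-n}(e(Y)+e(Z))$. Since $2B\setminus K\subset\Omega$, we conclude that $G(Y,Z)\ge(c-C\theta)|Y-Z|^{1-n}$.
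\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:all}}\label{s:all}

Let $N=\cN^\kappa_{3\alpha+2}(u;2B)$, which is lower semicontinuous. We may assume that $N\in L^q(\omega)$. For $j\in\mathbb Z$ set
\[
O_j=\{N>2^j\},\qquad E_j=\{Y\in\Omega\cap B:\ 2^j<u^\sharp(Y)\le2^{j+1}\}.
\]
We need two relations between $u^\sharp$ and $N$. The first is
\begin{equation}\label{sharpN}
u^\sharp(Y)\le N(x),\qquad Y\in\Gamma_\alpha(x)\cap B .
\end{equation}
Indeed, if $|Y-Z|<2\rho(Z)$, then $\delta(Y)<3\rho(Z)$, and so $|x-Z|<(3\alpha+2)\rho(Z)$. The second is
\begin{equation}\label{shadow}
u^\sharp(Y)>2^j\quad\Longrightarrow\quad\omega^Y(O_j)\ge\eta .
\end{equation}
To see this, take $Z\in\Omega\cap2B$ with $|u(Z)|>2^j$ and $|Y-Z|<2\rho(Z)$. If $\rho(Z)=\infty$, then $O_j=\pom$. Otherwise $O_j\supset\pom\cap\overline{B(Z,3\rho(Z))}$, and we apply \eqref{eomega} and \eqref{bourgain}.

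Since $\omega^Y(O_j)\to0$ as $j\to\infty$, \eqref{shadow} shows that $u^\sharp$ is finite. Also, $\nabla u=0$ a.e.\ on $\{u^\sharp=0\}$. Thus only the sets $E_j$ contribute to $\cG_\alpha(u;B)$. By Lemma \ref{l:bounded} and \eqref{shadow},
\begin{equation}\label{layer}
G(\one_{E_j}|\nabla u|^2)(Y)\le C4^j\,\omega^Y(O_j)
\end{equation}
for $Y\in E_j$. By Lemma \ref{l:dom}$(a)$, this holds for every $Y\in\Omega$.

\smallskip
\noindent\textbf{Case 1:} $q\ge2$. Summing \eqref{layer} in $j$ gives $G(\one_{\Omega\cap B}|\nabla u|^2)\le Cu_{N^2}$. Lemma \ref{l:garsia} with $p=q/2$ yields \eqref{e:all} with $C_q=C\sqrt q$.

\smallskip
\noindent\textbf{Case 2:} $0<q<2$. Write $\cG_\alpha(u;B)^2=\sum_j\cG_j^2$, where $\cG_j^2$ is the part of the integral taken over $E_j$. By \eqref{sharpN}, $\cG_j$ vanishes outside $O_j$. By Fubini's theorem and \eqref{layer} at $Y=X$, we have $\int\cG_j^2\,d\omega\le C4^j\omega(O_j)$. H\"older's inequality then gives
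\[
\int\cG_\alpha(u;B)^q\,d\omega\le\sum_j\int\cG_j^q\,d\omega\le C\sum_j2^{jq}\omega(O_j)\le\frac{C}{1-2^{-q}}\int N^q\,d\omega .
\]
This completes the proof. \qed

\begin{remark}\label{r:CME}
Let $B$ have radius $r$ and satisfy $\capa(\overline B\setminus\Omega)\ge\kappa r^{n-1}$. Apply Lemma \ref{l:bounded} with $\lambda=\sup_{\Omega\cap2B}|u|$, and then \eqref{eomega}, \eqref{bourgain} and Lemma \ref{l:dom}$(a)$. In any domain and for any pole we obtain
\[
\iint_{\Omega\cap B}|\nabla u|^2\,G(X,Y)\,dY\le C\,\|u\|^2_{L^\infty(\Omega\cap2B)}\,\omega^X(\pom\cap\overline{2B}).
\]
In the setting of \cite{AHMT}, the doubling property turns this into \cite[Theorem 1.3]{AHMT}.
\end{remark}

\begin{remark}\label{r:AHMT}
Let $\Omega$ be a 1-sided NTA domain with the CDC. Let $B$ be centered on $\pom$, with radius at most $\diam(\pom)/M$, and let $X\notin MB$, where $M$ is large. For $Y\in\Gamma_\alpha(x)\cap B$, let $\Delta=\pom\cap B(x,\delta(Y))$. The estimates in \cite[Section 2.5]{AHMT} give $G(X,Y)\approx\delta(Y)^{1-n}\omega(\Delta)$ and $k(Y,x)\approx1/\omega(\Delta)$ for $\omega$-a.e.\ $x$. Hence Theorem \ref{t:all} becomes
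\begin{equation}\label{local}
\|\cS_\alpha(u;B)\|_{L^q(\omega)}\lesssim\|\cN_{6\alpha+4}(u;2B)\|_{L^q(\omega)},\qquad0<q<\infty .
\end{equation}

The dyadic form \cite[Theorem 1.5]{AHMT} follows by a standard argument, which we give in the notation of that paper with $X=X_{Q_0}$. Fix a large $M'$. Let $\mathcal A$ consist of the cubes $Q\in\mathbb D_{Q_0}$ with $\ell(Q)\ge\ell(Q_0)/M'$ or $\dist(Q,\pom\setminus Q_0)\le M'\ell(Q)$. Let $\mathcal P$ consist of the maximal cubes of $\mathbb D_{Q_0}\setminus\mathcal A$. By Caccioppoli's inequality,
\[
(\cS_{Q_0}u)^2\lesssim\sum_{Q\in\mathcal A}\one_Q\inf_Q(\cN_{Q_0}u)^2+\sum_{P\in\mathcal P}(\cS_Pu)^2 .
\]
By the thin boundary estimate of \cite[Section 2.3]{AHMT}, $\mathcal A$ is a Carleson family for $\omega$. So the Carleson embedding theorem controls the first sum. For each $P$, use \eqref{local} with $B=B_P^*$ and change the aperture, which is allowed since $\omega$ is doubling. This gives $\int_P(\cS_Pu)^q\,d\omega\lesssim\int_{C\Delta_P}(\cN_{Q_0}u)^q\,d\omega$. For large $M'$ the sets $C\Delta_P$ lie in $Q_0$ and have bounded overlap, so we may sum in $P$.
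\end{remark}

\subsection{Proof of Theorem \ref{t:dir}}

Write $u=u_f$, and assume that $\cN_\beta u\in L^q(\omega)$.

Let $q\ge2$. Since $u^2\le u_{f^2}$ and $-L(u^2)=2A\nabla u\cdot\nabla u$, Lemma \ref{l:dom}$(b)$ gives $G(|\nabla u|^2)\lesssim u_{f^2}$. We conclude by Lemma \ref{l:garsia}.

Let $1<q<2$ and $\varepsilon>0$. The function $w=(u^2+\varepsilon)^{q/2}$ is at most $u_{|f|^q}+\varepsilon^{q/2}$, and $-Lw\gtrsim m:=(u^2+\varepsilon)^{q/2-1}|\nabla u|^2$. Hence $Gm(X)\lesssim\int|f|^q\,d\omega+\varepsilon^{q/2}$. Moreover,
\[
\cG_\alpha u(x)^2\le(\cN_\alpha u(x)^2+\varepsilon)^{1-q/2}\iint_\Omega G(X,Y)k(Y,x)m(Y)\,dY .
\]
We apply H\"older's inequality and let $\varepsilon\to0$.

From now on $q=1$. Fix $\varepsilon>0$ and put $F=\cN_\beta u+|f|+\varepsilon$, so that $|u|\le u_F$. For $I\in\W$ let
\[
m_I=\sup_{3I}|u|,\qquad o_I=\osc_{2I}u .
\]
Local boundedness and Poincar\'e's inequality give
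\begin{equation}\label{oI}
o_I\lesssim d_I^{-n}\iint_{3I}|\nabla u|\lesssim\Big(d_I^{1-n}\iint_{3I}|\nabla u|^2\Big)^{\frac12}.
\end{equation}
By H\"older continuity and Caccioppoli's inequality, $\iint_{B(Y,t)}|\nabla u|^2\lesssim t^{n-1}(t/d_I)^{2\gamma}o_I^2$ for $Y\in I$ and $t\le cd_I$. Thus $G(\one_I|\nabla u|^2)\lesssim o_I^2$ on $I$. By \eqref{gI} and Lemma \ref{l:dom}$(a)$, we get $G(\one_I|\nabla u|^2)(X)\lesssim g_Io_I^2$. Therefore
\[
\cG_\alpha u(x)^2\lesssim\sum_{I\in\W_\alpha(x)}\pi_I(x)\,o_I^2 .
\]
Fix a finite family $\W'\subset\W$, and let $\W'(x)=\W'\cap\W_\alpha(x)$. It suffices to prove, with a constant independent of $\W'$ and $\varepsilon$, that
\begin{equation}\label{goal}
\int\Big(\sum_{I\in\W'(x)}\pi_I(x)\,o_I^2\Big)^{\frac12}d\omega(x)\lesssim\int F\,d\omega .
\end{equation}

\smallskip
\noindent\textbf{Step 1: an auxiliary subsolution.}
For $J\in\W'$ let $B_J=B(X_J,132\alpha d_J)$ and $K_J=\overline{2B_J}\setminus\Omega$. Let $e_J=e_{K_J,4B_J}$, extended by zero, and define
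\[
v=\max\Big\{\varepsilon^{1/2},\ \max_{J\in\W'}m_J^{1/2}e_J\Big\}.
\]
This is a positive continuous subsolution in $W^{1,2}_{\rm loc}(\Omega)$. We claim that
\begin{equation}\label{vprop}
v^2\le u_F\ \text{ in }\Omega,\qquad\max\Big\{m_I,\ \sup_{3I}v^2\Big\}\le F(x)\ \text{ for }I\in\W_\alpha(x).
\end{equation}

If $x\in\pom\cap\overline{4B_J}$ and $Z\in3J$, then $|x-Z|\le530\alpha d_J<\beta\delta(Z)$, so $F(x)\ge m_J$. By \eqref{eomega}, $v\le u_{\sqrt F}$, and Jensen's inequality gives the first claim.

Let $I\in\W_\alpha(x)$. The bound $m_I\le F(x)$ follows from \eqref{whit}. Suppose that $Y\in3I\cap4B_J$. Then $\delta(Y)\le569\alpha d_J$, and \eqref{whit} gives $|Y-x|<11\alpha\delta(Y)$. For $Z\in3J$ we get $|Z-x|\le7000\alpha^2d_J<\beta\delta(Z)$. Hence $m_J\le F(x)$, and \eqref{vprop} follows.

Let $M=M(n,\Lambda)$ be a large constant, to be fixed in Step 3. We call $I\in\W'$ \emph{thin} if $m_I>M\inf_{3I}v^2$, and \emph{ordinary} otherwise. Set
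\[
\Sigma_1(x)=\sum_{I\in\W'(x)\text{ ordinary}}\frac{\pi_I(x)\,o_I^2}{\sup_{3I}v^2},\qquad
\Sigma_2(x)=\sum_{I\in\W'(x)\text{ thin}}\pi_I(x)\,o_I .
\]
By \eqref{vprop} and $o_I\le2m_I$, the sum in \eqref{goal} is at most $2F(\Sigma_1+\Sigma_2)$. By the Cauchy--Schwarz inequality, it is enough to show that $\int(\Sigma_1+\Sigma_2)\,d\omega\lesssim\int F\,d\omega$.

\smallskip
\noindent\textbf{Step 2: the ordinary cubes.}
Let $\Psi=(u^2+v^4)^{1/2}$, $w=\Psi+v^2$ and $\xi=\nabla u-2uv^{-1}\nabla v$. As a function of $(u,v)$ with $v>0$, $w$ is smooth, convex and increasing in $v$. Since $Lu=0$ and $Lv\le0$, the chain rule gives
\[
-Lw\ge v^4\Psi^{-3}A\xi\cdot\xi+2A\nabla v\cdot\nabla v
\]
in the weak sense. On $\{|u|\le Mv^2\}$ we have $\Psi\le(1+M)v^2$ and $v^{-2}|\nabla u|^2\le2v^{-2}|\xi|^2+8M^2|\nabla v|^2$. So there the right side dominates a multiple of $v^{-2}|\nabla u|^2$. Also $w\le3u_F$ by \eqref{vprop}. If $I$ is ordinary, then $3I\subset\{|u|\le Mv^2\}$. We now use $\int\pi_I\,d\omega=g_I$, \eqref{oI}, \eqref{gI} and Lemma \ref{l:dom}$(b)$ to obtain
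\[
\int\Sigma_1\,d\omega\lesssim\iint_{\{|u|\le Mv^2\}}v^{-2}|\nabla u|^2\,G(X,Y)\,dY\lesssim\int F\,d\omega .
\]

\smallskip
\noindent\textbf{Step 3: the thin cubes in one group.}
The function $|u|$ is a subsolution bounded by $u_F$. Let $\nu=-L|u|$. By Lemma \ref{l:dom}$(b)$,
\begin{equation}\label{tanaka}
\int_\Omega G(X,Z)\,d\nu(Z)\le\int F\,d\omega .
\end{equation}
With $\theta$ and $C_0$ from Lemma \ref{l:thin}, define
\[
\Pi(x,Z)=\sup\big\{\pi_I(x):\ I\in\W',\ \cE(\cdot,Z)\le C_0G(\cdot,Z)\text{ on }I\big\}.
\]

Fix $x$ such that $\pi_I(x)\lesssim1$ for all $I$. By Lemma \ref{l:hit}, $\omega$-a.e.\ $x$ has this property. List the cubes of $\W'(x)$ in order of non-increasing size. Let $J_1$ be the first cube, and let $J_{j+1}$ be the first cube $I$ after $J_j$ with $m_I>2m_{J_j}$. The $j$-th \emph{group} consists of the cubes from $J_j$ up to, but not including, $J_{j+1}$. By \eqref{vprop},
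\begin{equation}\label{summ}
\sum_jm_{J_j}\le2F(x).
\end{equation}
Put $r_j=44\alpha d_{J_j}$ and $\sigma_j=4d_{J_{j+1}}$. For the last group, use the last cube of the list in the definition of $\sigma_j$. Let $\mathcal T_j$ be the family of thin cubes in the $j$-th group. We claim that
\begin{equation}\label{group}
\sum_{I\in\mathcal T_j}\pi_I(x)\,o_I\lesssim m_{J_j}+\int_{\Omega\cap B(x,2r_j)}\frac{\Pi(x,Z)}{(\sigma_j+|x-Z|)^{n-1}}\,d\nu(Z).
\end{equation}

To prove this, assume that $\mathcal T_j\ne\emptyset$, drop the index $j$, and set $\lambda=2m_J$. By \eqref{whit}, $B(x,2r)\subset B_J$. For $I\in\mathcal T$ we have $3I\subset\{\sigma\le|Y-x|<r\}$ and
\[
Mm_J\inf_{3I}e_J^2\le M\inf_{3I}v^2<m_I\le\lambda .
\]
In particular $\lambda>0$. Since $e_J$ is a solution in $4I$, Harnack's inequality gives $e_J\le CM^{-1/2}$ on $3I$. We fix $M$ so that $CM^{-1/2}\le\theta/4$. Choose a finite union of closed cubes $K\subset3B_J$ that contains $K_J$ in its interior. We take it so close to $K_J$ that $e=e_{K,4B_J}$ satisfies $e\le\theta/2$ on $3I$ for all $I\in\mathcal T$. Define
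\[
a=3\lambda-|u|-\frac{3\lambda}{\theta}\,e,\qquad U=\{Y\in\Omega\cap B(x,2r):\ a(Y)>0\},\qquad s=a\one_U .
\]
The open set $U$ contains $3I$ for each $I\in\mathcal T$. It is contained in $\{e<\theta\}$, so $\overline U$ is a compact subset of $\Omega\setminus K$. Consequently $s\in W^{1,2}(B(x,2r))$ and $0\le s\le3\lambda$.

Near $\overline U$ we have $La=\nu$. Let $0\le\varphi\in C_c^\infty(B(x,2r))$ and test this equation with $\varphi\min\{s/\tau,1\}$. We discard the non-negative term in which the gradient falls on the minimum, and let $\tau\to0$. The result is $Ls\le\nu|_U$ in $B(x,2r)$. Therefore
\[
p_1=\int_U\cE(\cdot,Z)\,d\nu(Z)\qquad\text{and}\qquad p_2=p_1+3\lambda-s
\]
are non-negative supersolutions in the whole ball $B(x,2r)$, and so is $e$. Almost everywhere in $U$,
\[
|\nabla u|\le|\nabla p_1|+|\nabla p_2|+3\lambda\theta^{-1}|\nabla e| .
\]
We use \eqref{oI} and \eqref{whit}, and apply Lemma \ref{l:var} to $p_1$, $p_2$ and $e$. This gives
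\[
\sum_{I\in\mathcal T}o_I\lesssim\lambda+\sigma^{-n-1}\iint_{B(x,\sigma)}p_1\lesssim\lambda+\int_U(\sigma+|x-Z|)^{1-n}\,d\nu(Z).
\]
If $Z\in U$ and $I\in\mathcal T$, Lemma \ref{l:thin} shows that $\cE(\cdot,Z)\le C_0G(\cdot,Z)$ on $I$. Thus $\pi_I(x)\le\Pi(x,Z)$. Multiplying the last display by $\max_{I\in\mathcal T}\pi_I(x)\lesssim1$, we obtain \eqref{group}.

\smallskip
\noindent\textbf{Step 4: summation.}
The numbers $r_j$ are non-increasing, they are fixed multiples of powers of $2$, and each value occurs boundedly often. Given $t>0$, the indices with $2r_j>t$ form an initial segment. For all but the last of them, $\sigma_j\approx r_{j+1}>t/2$. Since $n\ge2$, it follows that
\[
\sum_{j:\,2r_j>t}(\sigma_j+t)^{1-n}\lesssim t^{1-n}.
\]
Together with \eqref{summ} and \eqref{group}, this yields
\[
\Sigma_2(x)\lesssim F(x)+\int_\Omega\Pi(x,Z)\,\cE(x,Z)\,d\nu(Z).
\]
Fix $Z\in\Omega$ and let $\phi=\cE(\cdot,Z)|_{\pom}$, with $\phi(\infty)=0$. Then $u_\phi\le\cE(\cdot,Z)$, because $\cE(\cdot,Z)$ is a supersolution. Lemma \ref{l:hit} with $h=C_0G(\cdot,Z)$ gives
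\[
\int\Pi(x,Z)\,\cE(x,Z)\,d\omega(x)\lesssim G(X,Z).
\]
By Fubini's theorem and \eqref{tanaka}, $\int\Sigma_2\,d\omega\lesssim\int F\,d\omega$. This proves \eqref{goal}, and with it Theorem \ref{t:dir}. \qed

\subsection{Proof of Corollary \ref{c:unif}}

We first compare the two square functions.

\begin{lemma}\label{l:lower}
Let $\Omega$ and $X$ be as in Corollary \ref{c:unif}, let $\alpha>1$, and let $I\in\W$. Then $\pi_I(x)\gtrsim1$ for $\omega$-a.e.\ $x$ such that $I\in\W_\alpha(x)$. Consequently, $\cS_\alpha u\lesssim\cG_\alpha u$ $\omega$-a.e.
\end{lemma}

\begin{proof}
Let $r=44\alpha d_I$ and $B=B(X_I,r)$. By \eqref{whit}, it suffices to show that $u_\phi(X)\lesssim g_Iu_\phi(X_I)$ for every Lipschitz $\phi\ge0$ with compact support in $B$. If $r\gtrsim\diam(\Omega)$, this follows from \eqref{gI} and Harnack's inequality. So we may assume that $X$ lies outside a large dilate of $B$.

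Let $w$ be either $u_\phi$ or $G(X,\cdot)$, extended by zero outside $\Omega$. In $5B\setminus\overline B$ it is a non-negative subsolution for $L$ or $L^\top$, respectively. The Harnack chain condition gives $b>0$ such that $w\lesssim(r/\delta)^bw(X_I)$ in $\Omega\cap5B$. By the Corkscrew condition $\pom$ is porous, so $\iint_{\Omega\cap5B}(r/\delta)^{\varepsilon b}\lesssim r^{n+1}$ for some small $\varepsilon>0$. Local boundedness with exponent $\varepsilon$ now gives $w\lesssim w(X_I)$ in $4B\setminus\frac32B$.

Let $\chi$ be smooth, with $\chi=0$ in $2B$, $\chi=1$ outside $3B$, and $|\nabla\chi|\lesssim1/r$. Then $\chi u_\phi\in W^{1,2}_0(\Omega)$ and $L(\chi u_\phi)=-A\nabla u_\phi\cdot\nabla\chi-\dv(u_\phi A\nabla\chi)$. Hence
\[
u_\phi(X)=\iint_\Omega\big(u_\phi\,A\nabla\chi\cdot\nabla G(X,\cdot)-G(X,\cdot)\,A\nabla u_\phi\cdot\nabla\chi\big).
\]
By Caccioppoli's inequality, the right side is at most $Cr^{n-1}G(X,X_I)u_\phi(X_I)\approx g_Iu_\phi(X_I)$.

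For the last assertion, \eqref{gI} and Harnack's inequality give $G(X,Y)k(Y,x)\gtrsim\delta(Y)^{1-n}\pi_I(x)$ for $Y\in I$.
\end{proof}

The second assertion of Corollary \ref{c:unif} now follows from Theorem \ref{t:all}. To deduce \eqref{e:unif} from Theorem \ref{t:dir}, we only need to show that $|f|\le\cN_\beta u_f$ $\omega$-a.e.

Let $0\le g\in L^1(\omega)$ and $\lambda>0$, and let $\mathcal I$ be the family of Whitney cubes that meet $\{u_g>\lambda\}$. By Harnack's inequality, $1\le Cu_g/\lambda$ on these cubes. Lemma \ref{l:lower} with aperture $\beta$, and Lemma \ref{l:hit} with $\phi=1$, give
\[
\omega(\{\cN_\beta u_g>\lambda\})\lesssim\int\sup_{I\in\mathcal I}\pi_I\,d\omega\lesssim\frac1\lambda\int g\,d\omega .
\]
Continuous functions are dense in $L^1(\omega)$, and for them the boundary values are attained $\omega$-a.e. By the weak type bound, for every $f\in L^1(\omega)$ and $\omega$-a.e.\ $x$, we have $u_f(Y)\to f(x)$ as $Y\to x$ within $\Gamma_\beta(x)$. Since $\beta>1/c_0$, the Corkscrew condition shows that $x\in\overline{\Gamma_\beta(x)}$. Hence $|f|\le\cN_\beta u_f$ $\omega$-a.e. \qed

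\subsection{Proof of Theorem \ref{t:ex}}

Write $Y=(y,t)\in\mathbb R^n\times\mathbb R$. Let $X=(0,2)$ and $\Sigma=[0,1]^n\times\{0\}$. For each dyadic cube $Q\subset[0,1]^n$ with center $c_Q$ and side $\ell=2^{-j}$, $j\ge1$, set
\[
Z_Q^\pm=(c_Q\pm\tfrac\ell8\mathbf e_1,\ell),\qquad V_Q^\pm=B(Z_Q^\pm,\ell/10),\qquad B_Q^\pm=\{Y:|Y-Z_Q^\pm|\le\varepsilon_j\ell\}.
\]
Here $\mathbf e_1$ is the first coordinate vector, and the numbers $0\le\varepsilon_j\le1/100$ will be chosen below. The balls $V_Q^\pm$ are pairwise disjoint.

\smallskip
\noindent\emph{Parts $(a)$ and $(b)$.}
Let $R=(-4,4)^n\times(0,4)$ and $\Omega=R\setminus\bigcup B_Q^\pm$. This is a 1-sided NTA domain, since Harnack chains in $R$ can be led around each $B_Q^\pm$ inside $V_Q^\pm$. Let $G_+$ be the Green function of the upper half-space, and put
\[
\phi_Q=\ell^{n-1}\big(G_+(\cdot,Z_Q^+)-G_+(\cdot,Z_Q^-)\big),\qquad u_m=\sum_{\ell(Q)\ge2^{-m}}\phi_Q .
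\]
The explicit formula for $G_+$ shows that, outside $V_Q^+\cup V_Q^-$,
\[
|\phi_Q(y,t)|\lesssim\ell^{n+1}\,t\,(\ell+t+|y-c_Q|)^{-n-2}.
\]
The sum of these bounds over the cubes of side $\ell$ is at most $C\ell t(\ell+t)^{-2}$, and the sum of the latter over all dyadic $\ell$ is bounded. Thus $|u_m|\le C$ outside the balls $V_Q^\pm$ with $\ell(Q)\ge2^{-m}$. Inside such a ball,
\begin{equation}\label{pole}
u_m=\pm c_n\big(\ell/|Y-Z_Q^\pm|\big)^{n-1}+O(1),
\end{equation}
where the error is harmonic and bounded independently of $m$ and $Q$.

Suppose that $Y\in\Gamma_\beta(x)\cap V_Q^\pm$ and $x\notin B_Q^\pm$. Then $|Y-x|\ge\ell/10$, so $|Y-Z_Q^\pm|\ge\delta(Y)\ge\ell/(10\beta)$. Hence
\begin{equation}\label{Nex}
\cN_\beta u_m\le C_\beta\ \text{ on }\partial R,\qquad\cN_\beta u_m\le C_\beta\,\varepsilon_j^{1-n}\ \text{ on }\partial B_Q^\pm\ \text{ if }\varepsilon_j>0 .
\end{equation}
The boundary values of $u_m$ satisfy the same bounds.

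By \eqref{pole}, there is $\tau=\tau(n)>0$ such that $|\nabla u_m|\gtrsim1/\ell$ in $\{\tau\ell<|Y-Z_Q^+|<2\tau\ell\}$ when $\ell(Q)\ge2^{-m}$. If $\varepsilon_j\le\tau/2$, then $\delta\approx\ell$ in this annulus. For large $\alpha_0$, the annulus lies in $\Gamma_\alpha(x)$ for all $x\in\overline Q\times\{0\}$. Therefore
\begin{equation}\label{Sex}
(\cS_\alpha u_m)^2\gtrsim m\qquad\text{on }\Sigma .
\end{equation}

Comparison with a multiple of $G_+(\cdot,Z_Q^\pm)$ gives $\omega(\partial B_Q^\pm)\lesssim\varepsilon_j^{n-1}\ell^n$. So the balls of generation $j$ have total measure at most $C\varepsilon_j^{n-1}$. By the maximum principle, $\omega(\Sigma)\ge\omega_R^X(\Sigma)-C\sum_j\varepsilon_j^{n-1}$, where $\omega_R$ is the harmonic measure of $R$.

For $(a)$, take $\varepsilon_j=\varepsilon2^{-j}$ with $\varepsilon$ small, so that $\omega(\Sigma)>0$. Every boundary point has an exterior cone and is therefore regular. The function $u_m$ is continuous on $\overline\Omega$, so $u_m=u_{f_m}$ with $f_m=u_m|_{\pom}$. For $q<1$, \eqref{Nex} gives
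\[
\int\big(|f_m|^q+(\cN_\beta u_m)^q\big)\,d\omega\lesssim1+\sum_j\varepsilon_j^{(n-1)(1-q)}<\infty
\]
uniformly in $m$. By \eqref{Sex}, $\|\cS_\alpha u_m\|_{L^q(\omega)}\to\infty$.

For $(b)$, take $\varepsilon_j=0$ and $u=\lim u_m$. The removed points have zero harmonic measure. The arguments for \eqref{Nex} and \eqref{Sex} show that $\cN_\beta u\le C_\beta$ $\omega$-a.e.\ and that $\cS_\alpha u=\infty$ on $\Sigma$. In both parts, Lemma \ref{l:lower} transfers the conclusion to $\cG_\alpha$.

\smallskip
\noindent\emph{Part $(c)$.}
Take $\varepsilon_j=1/100$ and $\Omega=(-4,4)^{n+1}\setminus\big(\Sigma\cup\bigcup B_Q^\pm\big)$. Both $\Omega$ and its exterior satisfy the Corkscrew condition, so the CDC holds. Comparison with the lower half of the cube, together with Harnack's inequality, shows that $\omega(\Sigma)>0$.

Let $f=\pm1$ on $\partial B_Q^\pm$ and $f=0$ elsewhere, and let $u=u_f$, so that $|u|\le1$. Compare $u$ with radial harmonic functions in $V_Q^\pm\setminus B_Q^\pm$. We find $\tau=\tau(n)>0$ such that $\pm u\ge1/2$ at distance $\tau\ell$ from $B_Q^\pm$. Thus $u$ oscillates by at least $1$ along a segment between $B_Q^+$ and $B_Q^-$ on which $\delta\approx\ell$. As in \eqref{oI}, the integral of $|\nabla u|^2\delta^{1-n}$ over the $(\tau\ell/2)$-neighborhood of this segment is at least $c>0$. For large $\alpha_0$, the neighborhood lies in $\Gamma_\alpha(x)$ for all $x\in\overline Q\times\{0\}$. Summing over the generations gives $\cS_\alpha u=\infty$ on $\Sigma$. \qed

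\end{document}
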